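\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RT}{\mathsf{RT}(\mathcal{K}_2)}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\NN^\NN}
\newcommand{\INN}{\mathsf{N}}
\newcommand{\IRR}{\mathsf{R}}
\newcommand{\ISS}{\mathsf{\Sigma}}
\newcommand{\rd}{\operatorname{read}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\some}[1]{\exists #1 \,.\,}
\newcommand{\all}[1]{\forall #1 \,.\,}
\newcommand{\lthen}{\Rightarrow}
\newcommand{\liff}{\Leftrightarrow}

\begin{document}

\title{Every inhabited object is separable in function realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof, directly from the definition of realizability, of the theorem of
  Bauer and Swan that all metric spaces in the topos $\RT$ are separable. The proof needs
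  no modest objects, no representation of the reals, and no internal choice or continuity
  principles. Of the metric axioms it uses only $d(x,x) = 0$. The same argument shows that
  every inhabited object is separable in the sense of synthetic topology, which Bauer and
  Swan proved for $T_0$-spaces.
\end{abstract}

\maketitle

Why does the function realizability topos contain only separable metric spaces? Bauer and
Swan~\cite{BS} proved the fact by presenting each metric space as a quotient of a subspace
of the Baire space, and carrying a dense set across the quotient map. We offer a shorter
answer. For each finite sequence choose, if possible, a point with a realizer that begins
with that sequence. Now run a realizer of ``$d(x,y) < 2^{-k}$ or $x \neq y$'' on $y = x$.
It has to select the first alternative, and it does so after reading a finite sequence.
Hence it selects the first alternative for the point chosen for that sequence, too.

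Choosing one point for each finite sequence is a known device. It is used internally
in~\cite[Prop.~2.2]{BS}, and earlier Pauly~\cite[\S7]{Pauly} noted that a represented
space inherits a dense sequence from the domain of its representation. Observing how much
input a realizer has read goes back to Kleene's realization of Brouwer's continuity
principle~\cite{KV}. Our contribution is to combine these devices with the disjunction
above, which makes it unnecessary to know anything about the structure of the space.

\section{Realizers and objects}
\label{sec:realizers}

We recall the standard definition of~$\RT$ from~\cite{vO}, in order to fix notation. As
in~\cite{BS}, the metatheory is classical and includes countable choice.

Realizers are arbitrary elements of~$\BB$. We identify finite sequences with numbers by a
computable bijection, and use a number as a realizer by regarding it as a constant
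sequence. The pair $\pair{\alpha, \beta}$ has the entry $\alpha(i)$ at position~$2i$ and
the entry $\beta(i)$ at position~$2i+1$.

To compute entry~$i$ of Kleene's application $\gamma \cdot \alpha$, search for the
shortest prefix $(a_0, \ldots, a_{l-1})$ of~$\alpha$ such that
$\gamma(i, a_0, \ldots, a_{l-1})$ is positive, and subtract~$1$ from that value. The
application is defined when the search succeeds for every~$i$. We write
\begin{equation*}
  \rd(\gamma, \alpha, i) \in \NN
\end{equation*}
for the prefix found by the search. It is computable from $\gamma$, $\alpha$ and~$i$.
Every partial operation on realizers that is computable from a fixed oracle is represented
under application by an element of~$\BB$, so we may specify realizers by giving
algorithms with oracles.

An object~$X$ consists of a set~$|X|$ and sets $[x = y] \subseteq \BB$ of realizers of
equality, for $x, y \in |X|$, such that symmetry and transitivity are realized. We call
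the members of $[x = x]$ the \emph{names} of~$x$. Different elements may share a name. In
the natural numbers object~$\INN$ and in $\{0,1\}^\INN$, each element is its own unique
name, and an equation between distinct elements has no realizer. Compound formulas are
realized as follows:
\begin{itemize}
\item $\pair{\pi, \tau}$ realizes $\phi \land \psi$ if $\pi$ realizes~$\phi$ and $\tau$
  realizes~$\psi$;
\item the realizers of $\phi \lor \psi$ are the pairs $\pair{0, \pi}$ where $\pi$
  realizes~$\phi$, and $\pair{1, \pi}$ where $\pi$ realizes~$\psi$;
\item $\gamma$ realizes $\phi \lthen \psi$ if $\gamma \cdot \pi$ is defined and
  realizes~$\psi$ whenever $\pi$ realizes~$\phi$;
\item $\bot$ has no realizer, and $\lnot\phi$ means $\phi \lthen \bot$;
\item $\gamma$ realizes $\all{x \in X} \phi(x)$ if $\gamma \cdot \alpha$ is defined and
  realizes $\phi(x)$ for all $x \in |X|$ and all names~$\alpha$ of~$x$;
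\item $\pair{\alpha, \pi}$ realizes $\some{x \in X} \phi(x)$ if, for some $x \in |X|$,
  $\alpha$ names~$x$ and $\pi$ realizes~$\phi(x)$.
\end{itemize}
A sentence is valid when it has a realizer, and intuitionistic reasoning preserves
validity.

An object without names is empty, and any other object is inhabited. Every sequence of
elements $x_n \in |X|$ with names~$\alpha_n$ determines a morphism $e : \INN \to X$,
because $n \mapsto \alpha_n$ is computable from a single oracle listing all
the~$\alpha_n$. To realize $\phi(e(n))$ it suffices to realize~$\phi(x_n)$.

\begin{prop}
  \label{prop:sequence}
  In an inhabited object~$X$ there are elements $x_n$ with names $\alpha_n$, for
  $n \in \NN$, with the following property. If $\gamma \cdot \beta$ is defined for all
  names~$\beta$ in~$X$, then for every name~$\alpha$ and every $i \in \NN$,
  \begin{equation*}
    (\gamma \cdot \alpha_n)(i) = (\gamma \cdot \alpha)(i)
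    \qquad \text{where $n = \rd(\gamma, \alpha, i)$.}
  \end{equation*}
\end{prop}

\begin{proof}
  Choose as $\alpha_n$ a name that begins with the finite sequence~$n$, or any name if
  none does, and choose as~$x_n$ an element that it names. If
  $n = \rd(\gamma, \alpha, i)$ then the name~$\alpha$ begins with~$n$, hence so
  does~$\alpha_n$. The searches that compute the two entries are therefore identical.
\end{proof}

For an inhabited~$X$ we fix such $x_n$ and~$\alpha_n$, and write $e : \INN \to X$ for the
resulting morphism.

\section{Metric spaces are separable in function realizability}
\label{sec:metric}

Our definitions are those of~\cite{BS}. A metric space is an arbitrary object~$X$ with a
morphism $d : X \times X \to \IRR$ into the reals for which the metric axioms are valid.
A set~$D$ is \emph{countable} if $\INN$ maps onto $D + 1$. The space is \emph{separable}
if it has a countable subset~$D$ such that, for every $k \in \INN$, every point is at
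distance at most~$2^{-k}$ from some point of~$D$.

\begin{thm}[{\cite[Thm.~2.4]{BS}}]
  \label{thm:metric}
  If $(X,d)$ is a metric space in~$\RT$, then ``$(X,d)$ is separable'' is valid.
\end{thm}

\begin{proof}
  The empty space is separable, so let $X$ be inhabited. Intuitionistically, every
  real~$t$ satisfies $t < 2^{-k}$ or $t > 0$. Since $d(x,x) = 0$, the sentence
  \begin{equation}
    \label{eq:test}
    \all{x \in X} \all{k \in \INN} \all{y \in X} d(x,y) < 2^{-k} \lor \lnot (x = y)
  \end{equation}
  is valid. Let $\rho$ realize it. We shall realize
  \begin{equation}
    \label{eq:dense}
    \all{x \in X} \all{k \in \INN} \some{n \in \INN} d(x, e(n)) < 2^{-k},
  \end{equation}
  so that the image of~$e$ serves as~$D$.

  Given a name $\alpha$ of~$x$ and a number~$k$, compute
  \begin{equation*}
    \gamma = (\rho \cdot \alpha) \cdot k
    \qquad\text{and}\qquad
    n = \rd(\gamma, \alpha, 0).
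  \end{equation*}
  Applied to a name of any~$y$, the realizer $\gamma$ yields a realizer of
  $d(x,y) < 2^{-k} \lor \lnot (x = y)$. Nothing realizes $\lnot (x = x)$, because $\alpha$
  realizes $x = x$. Thus $(\gamma \cdot \alpha)(0) = 0$, and
  Proposition~\ref{prop:sequence} gives $(\gamma \cdot \alpha_n)(0) = 0$. As $\alpha_n$
  names~$x_n$, this means that $\gamma \cdot \alpha_n = \pair{0, \pi}$ where $\pi$
  realizes $d(x, x_n) < 2^{-k}$. Output $\pair{n, \pi}$. This algorithm, whose oracles
  are $\rho$ and the list of the~$\alpha_n$, realizes~\eqref{eq:dense}.
\end{proof}

\begin{thm}[{\cite[Thm.~2.5]{BS}}]
  \label{thm:decidable}
  For each object~$X$ of~$\RT$, it is valid that decidability of equality on~$X$ implies
  countability of~$X$.
\end{thm}

\begin{proof}
  Again we may suppose that $X$ is inhabited. In the preceding proof omit~$k$, replace
  $d(x,y) < 2^{-k}$ by $x = y$, and treat $\rho$ as an input. The algorithm now turns any
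  realizer of $\all{x \in X} \all{y \in X} x = y \lor \lnot(x = y)$ into a realizer of
  $\all{x \in X} \some{n \in \INN} x = e(n)$.
\end{proof}

\section{Inhabited objects are intrinsically separable}
\label{sec:intrinsic}

Bauer and Swan extend their theorem to synthetic topology~\cite{BL,Escardo}, and our proof
extends with it. A truth value $p \in \Omega$ is \emph{open} if
\begin{equation*}
  \some{\sigma \in \{0,1\}^\INN} (p \liff \some{m \in \INN} \sigma(m) = 1).
\end{equation*}
The open truth values form Rosolini's dominance~$\ISS$~\cite{Rosolini}. An object~$X$ is
\emph{intrinsically separable} if there is $f : \INN \to X$ such that, for all
$u \in \ISS^X$,
\begin{equation*}
  (\some{x \in X} u(x)) \liff (\some{n \in \INN} u(f(n))).
\end{equation*}
Such an object is necessarily inhabited. According to~\cite[Thm.~3.3]{BS}, where the empty
object must be understood as an exception, an object is intrinsically separable if it is a
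\emph{$T_0$-space}, that is, if points on which all $u \in \ISS^X$ agree are equal. We do
not need this hypothesis.

\begin{thm}
  \label{thm:intrinsic}
  Every inhabited object of~$\RT$ is intrinsically separable.
\end{thm}

\begin{proof}
  We take $f = e$. The implication from right to left is trivial. For the other one it
  suffices to give an algorithm, the same for all predicates $u \in \Omega^X$, that turns
  a realizer~$\gamma$ of
  \begin{equation*}
    \all{y \in X} \some{\sigma \in \{0,1\}^\INN}
    (u(y) \liff \some{m \in \INN} \sigma(m) = 1)
  \end{equation*}
  and a realizer $\pair{\alpha, \tau}$ of $\some{x \in X} u(x)$ into a realizer of
  $\some{n \in \INN} u(e(n))$.

  Here $\alpha$ names some~$x$ for which $\tau$ realizes~$u(x)$. Compute
  $\gamma \cdot \alpha = \pair{\sigma, \pi}$, so that $\pi$ realizes
  $u(x) \liff \some{m} \sigma(m) = 1$. Applying the forward half of~$\pi$ to~$\tau$ gives
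  a number~$m$ with $\sigma(m) = 1$, that is, $(\gamma \cdot \alpha)(2m) = 1$. Compute
  \begin{equation*}
    n = \rd(\gamma, \alpha, 2m)
    \qquad\text{and}\qquad
    \gamma \cdot \alpha_n = \pair{\sigma', \pi'}.
  \end{equation*}
  Then $\pi'$ realizes $u(x_n) \liff \some{j} \sigma'(j) = 1$, and $\sigma'(m) = 1$ by
  Proposition~\ref{prop:sequence}. Hence the backward half of~$\pi'$, applied to
  $\pair{m, 1}$, gives a realizer~$\tau'$ of~$u(x_n)$. Output $\pair{n, \tau'}$.
\end{proof}

An object~$X$ is \emph{intrinsically discrete} if the truth value $x = y$ is open for all
$x, y \in X$.

\begin{thm}[{\cite[Thm.~3.4]{BS}}]
  The intrinsically discrete objects of~$\RT$ are countable.
\end{thm}

\begin{proof}
  The empty object is countable. If $X$ is inhabited we argue internally. Given $x \in X$,
  the predicate $u(y) \equiv (x = y)$ is open and holds at~$x$. By
  Theorem~\ref{thm:intrinsic} it holds at some~$e(n)$, so $e$ is surjective.
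\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Let us compare the two proofs of Theorem~\ref{thm:metric}. The one in~\cite{BS} embeds $X$
in~$\IRR^X$ and invokes the theory of modest objects to cover~$X$ by a $\lnot\lnot$-stable
subobject~$S$ of the Baire space. It proves $S$ separable by countable choice and a schema
of excluded middle. It proves the induced distance on~$S$ continuous by extended function
choice, an extended continuity principle, and a continuous surjection from the Baire space
onto~$\IRR$. Finally it transfers separability from~$S$ to~$X$. Each of the four
principles has to be validated in the topos beforehand. A proof based on Pauly's
observation would still need the reduction to modest objects, since represented spaces
account for only those, and it would then have to make density valid internally.

Our proof keeps only the two elementary facts that underlie these arguments: there are
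countably many finite sequences, and a realizer reads just one of them before it answers.
The remaining steps disappear because a realizer of~\eqref{eq:test}, which exists by
soundness alone, supplies both the index of a nearby point and the evidence that the point
is nearby. We never ask whether a name determines the element it names. That is why
modesty is not needed, and why Theorem~\ref{thm:intrinsic} holds without a separation
axiom.

The proof also isolates its non-computable ingredient, the list of names~$\alpha_n$. In
the Kleene--Vesley topos~\cite[\S4.5]{vO} validity requires a computable realizer, and
there the theorems fail in general~\cite[\S4]{BS}. They do hold for any object with a
computable list of names in which every prefix of a name has an extension. Our algorithms
need only take as~$n$ the first index for which $\alpha_n$ begins with
$\rd(\gamma, \alpha, i)$.

\begin{thebibliography}{9}

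\bibitem{BL}
A.~Bauer and D.~Le\v{s}nik.
\newblock Metric spaces in synthetic topology.
\newblock \emph{Annals of Pure and Applied Logic}, 163(2):87--100, 2012.

\bibitem{BS}
A.~Bauer and A.~Swan.
\newblock Every metric space is separable in function realizability.
\newblock \emph{Logical Methods in Computer Science}, 15(2):14:1--14:7, 2019.
\newblock arXiv:1804.00427.

\bibitem{Escardo}
M.~Escard\'o.
\newblock Synthetic topology of data types and classical spaces.
\newblock \emph{Electronic Notes in Theoretical Computer Science}, 87:21--156, 2004.

\bibitem{KV}
S.~C. Kleene and R.~E. Vesley.
\newblock \emph{The Foundations of Intuitionistic Mathematics, Especially in Relation to
  Recursive Functions}.
\newblock North-Holland, 1965.

\bibitem{vO}
J.~van Oosten.
\newblock \emph{Realizability: An Introduction to its Categorical Side}.
\newblock Studies in Logic and the Foundations of Mathematics 152. Elsevier, 2008.

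\bibitem{Pauly}
A.~Pauly.
\newblock On the topological aspects of the theory of represented spaces.
\newblock \emph{Computability}, 5(2):159--180, 2016.
\newblock arXiv:1204.3763.

\bibitem{Rosolini}
G.~Rosolini.
\newblock \emph{Continuity and Effectiveness in Topoi}.
\newblock PhD thesis, University of Oxford, 1986.

\end{thebibliography}

\end{document}
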